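\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage{enumerate}
\usepackage[margin=1.333in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\frako}{\mathfrak o}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\calO}{\mathcal O}
\newcommand{\bs}{\backslash}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

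\begin{document}

\title[Zeroes of quaternionic modular forms]{Zeroes of quaternionic modular
forms without dimension formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Wiebe showed that a conjecture on the average number of Galois
orbits of newforms implies that almost all definite quaternionic eigenforms
have only trivial zeroes.  The deduction needs Atkin--Lehner eigenspaces to be
nonzero, which is known from a trace formula and class number bounds.  We give
a simpler proof, in which these are replaced by a pigeonhole argument on the
neighbors of one ideal class.
\end{abstract}

\maketitle


\section{Introduction}


\subsection{Motivation}
Let $N$ be a squarefree positive integer with an odd number $r$ of prime
factors, and let $\calO = \calO_N$ be a maximal order in the definite
quaternion algebra $B/\Q$ of discriminant $N$.  To each weight 2 newform $f$
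on $\Gamma_0(N)$ there corresponds a Hecke eigenform $\phi_f$ on the finite set
$\Cl(\calO)$ of right ideal classes.  It satisfies
$\phi_f(\sigma_p x) = a_p(f) \phi_f(x)$ for $p | N$, where $a_p(f) = \pm 1$ and
$\sigma_p$ is an involution of $\Cl(\calO)$.  A zero of $\phi_f$ is called
\emph{trivial} if these relations alone force it.

Martin and Wiebe \cite{MW} predicted that almost all eigenforms have no other
zeroes, which has consequences for central $L$-values.  They derived this
prediction from a Maeda-type conjecture of Martin \cite{maeda}.  Our purpose
is to give a simpler proof of that implication.

\subsection{Zeroes and Galois orbits}
Write $\Sq_r(X)$ for the set of squarefree $N < X$ with exactly $r$ prime
factors, and $g(N)$ for the number of Galois orbits of weight 2 newforms on
$\Gamma_0(N)$.

\begin{conj}[\cite{maeda}; {\cite[Conjecture 1.3]{MW}} in weight 2]
\label{conj}
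For fixed $r$, the average of $g(N)$ over $N \in \Sq_r(X)$ tends to $2^r$ as
$X \to \infty$.
\end{conj}

\begin{thm} \label{thm:main}
Fix $r$ odd and assume Conjecture \ref{conj} for this $r$.  Order the
eigenforms $\phi_f$ whose level has $r$ prime factors by level.  Then $100\%$
of them have no nontrivial zeroes.  Moreover, $100\%$ of those without trivial
zeroes are zero-free.
\end{thm}

The first assertion is \cite[Theorem 1.4]{MW},\footnote{We follow the numbering
of the arXiv version.  Its Conjecture 1.1(ii) reads ``no trivial zeroes,'' a
misprint for ``no nontrivial zeroes''; compare its abstract and Theorem 4.4.}
and the second is the consequence noted in the abstract of that paper.
The theorem rests on two unconditional facts.

\begin{enumerate}[(A)]
\item If an Atkin--Lehner eigenspace is spanned by one Galois orbit, its
eigenforms have no nontrivial zeroes (Theorem \ref{thm:orbit}).

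\item For $N$ large in terms of $r$, all $2^r$ Atkin--Lehner eigenspaces of
newforms are nonzero (Corollary \ref{cor:signs}).
\end{enumerate}

Fact (A) is \cite[Theorem 4.4]{MW}.  We keep the idea used there, that
conjugate eigenforms vanish at the same points.  One test function
(Lemma \ref{lem:test}) replaces the signed graphs, the count on a fundamental
domain, and the separate treatment of the eigenspace containing the constants.

The main simplification concerns (B).  This fact is used tacitly at the start
of \cite[Section 4.3]{MW}, and some such statement is necessary: otherwise
empty eigenspaces could offset reducible ones in the average.  It follows from
the dimension formulas of \cite{dim}, which \cite[Section 3]{MW} relies on.
To obtain it that way, one starts from Yamauchi's trace formula \cite{yam} as
corrected by Skoruppa and Zagier \cite{SZ}, sieves out the oldforms, and bounds
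the resulting class numbers of imaginary quadratic fields.  The recent
determination of all empty eigenspaces by Padurariu, Park and Voight
\cite{PPV} takes the same route.  Counting fixed points on $\Cl(\calO)$ with
Eichler's theory of optimal embeddings leads to the same class numbers.

We compute no traces, embedding numbers or class numbers.  For (B) it is enough
to find \emph{one} ideal class which is moved by every nontrivial product of the
$\sigma_p$'s.  We show that, for a suitable prime $\ell$, each such product
fixes at most 60 of the $\ell+1$ neighbors of the principal class, so that some
neighbor is left over (Proposition \ref{prop:free}).  This gives a much larger
threshold for $N$ than \cite{PPV}, but the threshold is irrelevant to
Theorem \ref{thm:main}.  Besides basic quaternion arithmetic and the
Jacquet--Langlands correspondence, which defines $\phi_f$, the proof quotes
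only Eichler's mass formula and Landau's asymptotic for $\# \Sq_r(X)$.

The existence of such a class is known from the dimension formulas
\cite[Section 3.3]{MW}, and is akin to Biermann's results on lattices with
trivial automorphism group \cite{bier}.  Our argument uses the principle that
elements of small norm in $\calO$ commute.  For prime $N$ this appears in work
of Kaneko \cite{kan} and of Goren and Lauter \cite[Section 2.2]{GL}, and the
latter also apply it to count elements of a given norm.  We reprove the case we
need.  For prime $N$, the position of the fixed points of $\sigma_N$ in the
neighbor graph is studied in \cite{spine}.

\subsection{Applications to $L$-values}
For completeness, Section \ref{sec:L} recovers the nonvanishing of twisted
central $L$-values for zero-free forms.  The argument there is that of
\cite{MW}, and it plays no part in the proof of Theorem \ref{thm:main}.

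\subsection*{Notation}
The reduced norm and trace of $B$ are $\nrd$ and $\trd$.  A subscript $p$ on a
ring indicates completion at the prime $p$, and a hat indicates finite adeles.
We regard each $B_p^\times$ as a subgroup of $\hat B^\times$.  Newforms have
weight 2 and trivial character.


\section{Quaternionic modular forms}


In this section we collect the standard facts we use.  See \cite{voight} for
the arithmetic of $B$.

For $p | N$, the order $\calO_p$ consists of all elements of $B_p$ with norm
in $\Z_p$.  The elements with norm in $p\Z_p$ form a two-sided ideal
$\frakP_p = \varpi_p \calO_p$, and $\calO_p/\frakP_p \simeq \F_{p^2}$.
The uniformizer $\varpi_p$ normalizes $\calO_p$, and
$\varpi_p^2 \in p\calO_p^\times$.  So right multiplication by the $\varpi_p$'s
defines commuting involutions $\sigma_p$ of
\[ \Cl(\calO) = B^\times \bs \hat B^\times / \hat \calO^\times, \]
that is, an action of $W = (\Z/2\Z)^r$.  For $d | N$ put
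$\varpi_d = \prod_{p | d} \varpi_p$ and $\sigma_d = \prod_{p | d} \sigma_p$.

For $x \in \Cl(\calO)$, let $2e_x$ be the number of units in the order
$x \hat \calO x^{-1} \cap B$.  Then $1 \le e_x \le 12$, and $e_x$ is constant
on $W$-orbits because $\varpi_d$ normalizes $\hat \calO$.  Eichler's mass
formula $\sum_x e_x^{-1} = \frac 1{12} \prod_{p | N} (p-1)$
\cite[Chapter 25]{voight} shows that $h = \# \Cl(\calO)$ satisfies
\begin{equation} \label{eq:h}
 \frac{N}{12 \cdot 2^r} \le h \le N.
\end{equation}

Let $M(\calO)$ be the space of functions $\Cl(\calO) \to \C$, and $\mu(\phi)$
the mean of $\phi \in M(\calO)$ with respect to the weights $e_x^{-1}$.  The
cuspidal subspace is $S(\calO) = \ker \mu$.  The Hecke operators $T_n$ act on
the values of a form by integer matrices, and $T_p \phi = \phi \circ \sigma_p$
for $p | N$.

We use the Eichler--Shimizu--Jacquet--Langlands correspondence in the following
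form (\cite{JL}; see \cite[Section 3.2]{cong2}).  \emph{The space $S(\calO)$
has a basis $\{ \phi_f \}$, indexed by the newforms $f$ of level $N$, with
$T_n \phi_f = a_n(f) \phi_f$ for all $n$.  Every nonconstant eigenform in
$M(\calO)$ is a multiple of some $\phi_f$.}


\section{Local involutions and sign patterns}


Here we construct cusp forms with prescribed signs, and then prove (B).

\subsection{Trivial zeroes}
A sign pattern $\eps$ is a choice of $\eps_p = \pm 1$ for each $p | N$, or
equivalently a character of $W$.  Put $\eps_d = \prod_{p | d} \eps_p$ and
\[ M^\eps(\calO) = \{ \phi \in M(\calO) : \phi \circ \sigma_d = \eps_d \phi
\text{ for all } d | N \}, \qquad
S^\eps(\calO) = M^\eps(\calO) \cap S(\calO). \]
Thus $S^\eps(\calO)$ is spanned by the $\phi_f$ with $a_p(f) = \eps_p$ for all
$p | N$.  These $f$ are the newforms with Atkin--Lehner signs $-\eps_p$, and
they form a union of Galois orbits.

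We call $x \in \Cl(\calO)$ a \emph{trivial zero} for $\eps$ if $\sigma_d x = x$
and $\eps_d = -1$ for some $d | N$.  This agrees with the definition by cycles
in a signed graph in \cite{MW}.  Indeed, a cycle through $x$ is a word in the
$\sigma_p$'s which fixes $x$, its parity is the value of $\eps$ on that word,
and all points in an orbit of the abelian group $W$ have the same stabilizer.

\begin{lem} \label{lem:test}
Suppose $W$ is not transitive on $\Cl(\calO)$.  If $x$ is not a trivial zero
for $\eps$, then some form in $S^\eps(\calO)$ is nonzero at $x$.
\end{lem}

\begin{proof}
Since $\eps$ is trivial on the stabilizer of $x$, we may define
$\psi \in M^\eps(\calO)$ by $\psi(\sigma_d x) = \eps_d$, and $\psi = 0$ off the
orbit of $x$.  As $\mu(\psi) = \mu(\psi \circ \sigma_d) = \eps_d \mu(\psi)$,
the constant function $\mu(\psi)$ also lies in $M^\eps(\calO)$.  Hence
$\psi - \mu(\psi) \in S^\eps(\calO)$.  Now $\psi \le 1$ everywhere and
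$\psi = 0$ somewhere, so $\mu(\psi) < 1 = \psi(x)$.
\end{proof}

\subsection{A class with trivial stabilizer}

\begin{prop} \label{prop:free}
Suppose there is a prime $\ell \nmid N$ with $\ell > 60 \cdot 2^r$ and
$4\ell^8 < N$.  Then some $x \in \Cl(\calO)$ satisfies $\sigma_d x \ne x$ for
all divisors $d > 1$ of $N$.
\end{prop}

\begin{proof}
Identify $\calO_\ell$ with $M_2(\Z_\ell)$.  Let $\Lambda_i = g_i \Z_\ell^2$,
for $0 \le i \le \ell$, be the sublattices of index $\ell$ in $\Z_\ell^2$, and
let $x_i \in \Cl(\calO)$ be the class of $g_i \in \GL_2(\Q_\ell)$.
Fix a divisor $d > 1$ of $N$.  It suffices to show that $\sigma_d x_i = x_i$
for at most 60 indices $i$.  Put
\[ A = \{ \alpha \in \ell^{-1} \calO : \nrd(\alpha) = d \}. \]

If $\sigma_d x_i = x_i$, there exists
$\alpha \in B^\times \cap g_i \varpi_d \hat \calO^\times g_i^{-1}$.  Its norm
is positive and lies in $d \hat \Z^\times$, so it equals $d$.  Also
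$\alpha \in \calO_p$ for $p \ne \ell$, and $\alpha \Lambda_i = \Lambda_i$.
The latter gives
$\ell \alpha \Z_\ell^2 \subset \alpha \Lambda_i \subset \Z_\ell^2$.  Thus
$\Lambda_i$ is preserved by an element of $A$, and the bound 60 follows from
two claims.

\smallskip
\emph{The set $A$ has at most $30$ elements.}
Fix $\alpha_0 \in A$.  For $\alpha \in A$, the element
$\gamma = (\ell \alpha)(\ell \alpha_0)/d$ determines $\alpha$ and has norm
$\ell^4$.  It lies in $\calO$: this is clear at $p \nmid d$, and holds at
$p | d$ because the norm is integral.  Given two such elements, let
$\delta = \gamma \gamma' - \gamma' \gamma$.  Each $\calO_p/\frakP_p$ is
commutative, so $N | \nrd(\delta)$.  The triangle inequality for $\sqrt{\nrd}$
gives $\nrd(\delta) \le 4\ell^8 < N$.  Hence $\delta = 0$.  The $\gamma$'s are
therefore integers of norm $\ell^4$ in a single imaginary quadratic field.
Such a field has at most 5 integral ideals of norm $\ell^4$ and at most 6
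units.

\smallskip
\emph{Each $\alpha \in A$ preserves at most two of the $\Lambda_i$.}
Suppose it preserves three.  Then it preserves their sum $\Z_\ell^2$, so
$\alpha \in \calO$, and it has three eigenlines in $\F_\ell^2$.  Hence
$\alpha$ is scalar mod $\ell$, and $\ell$ divides $m = 4d - \trd(\alpha)^2$.
Since $d$ is not a square, $\alpha \notin \Q$, so $m > 0$ by definiteness.
For $p | d$, both $\alpha$ and $\bar \alpha$ lie in $\frakP_p$, so
$p | \trd(\alpha)$.  It follows that $m \in \{ d, 2d, 3d, 4d \}$, and none of
these is divisible by $\ell$.
\end{proof}

\begin{cor} \label{cor:signs}
If $N$ is sufficiently large in terms of $r$, then $S^\eps(\calO) \ne 0$ for
every sign pattern $\eps$.
\end{cor}

\begin{proof}
One of the first $r+1$ primes exceeding $60 \cdot 2^r$ does not divide $N$.
So for large $N$, Proposition \ref{prop:free} gives a class $x$ which is not a
trivial zero for any $\eps$.  For large $N$ we also have $h > 2^r$ by
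\eqref{eq:h}, so $W$ is not transitive.  Now apply Lemma \ref{lem:test}.
\end{proof}


\section{Nontrivial zeroes}


We now prove (A) and combine it with (B).

\subsection{Eigenspaces with one Galois orbit}

\begin{thm} \label{thm:orbit}
Suppose the newforms of level $N$ with Atkin--Lehner signs $-\eps$ are all
Galois conjugate.  Then every zero of an eigenform in $M^\eps(\calO)$ is
trivial.
\end{thm}

\begin{proof}
An eigenform with a zero $x$ is nonconstant, so we may take it to be some
$\phi_f$.  It vanishes on the orbit of $x$, so $W$ is not transitive.  For
$\tau \in \Aut(\C)$, the function $\tau \circ \phi_f$ has Hecke eigenvalues
$\tau(a_n(f))$, because the $T_n$ are integer matrices.  It is thus a nonzero
multiple of $\phi_{f^\tau}$, and $\phi_{f^\tau}(x) = 0$.  By hypothesis the
$\phi_{f^\tau}$ span $S^\eps(\calO)$, so $x$ is a trivial zero by
Lemma \ref{lem:test}.
\end{proof}

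\subsection{Averaging over levels}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $N$ bad if some eigenform of level $N$ has a nontrivial zero.  For large
$N$, each sign pattern accounts for at least one Galois orbit by
Corollary \ref{cor:signs}.  Hence $g(N) \ge 2^r$, and by
Theorem \ref{thm:orbit} the inequality is strict when $N$ is bad.
Conjecture \ref{conj} now gives
\[ \# \{ N \in \Sq_r(X) : N \text{ is bad} \} \le
\sum_{N \in \Sq_r(X)} (g(N) - 2^r) + O_r(1) = o(\# \Sq_r(X)). \]
There are $h - 1 < N$ forms $\phi_f$ of level $N$.  So only
$o(X \cdot \# \Sq_r(X))$ of those with level in $\Sq_r(X)$ have a nontrivial
zero.

Both assertions follow if $\gg_r X \cdot \# \Sq_r(X)$ of the $\phi_f$ with
level in $\Sq_r(X)$ have no trivial zeroes.  Those with all $\eps_p = +1$ have
none.  In level $N$ their number is one less than the number of $W$-orbits, so
it is at least $N/(12 \cdot 4^r) - 1$ by \eqref{eq:h}.  Finally, Landau's
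theorem \cite[Theorem 437]{HW},
\[ \# \Sq_r(X) \sim \frac{X (\log \log X)^{r-1}}{(r-1)! \, \log X}, \]
shows that asymptotically half of the $N \in \Sq_r(X)$ are at least $X/2$.
\end{proof}


\section{Periods and central values} \label{sec:L}


Let $K \subset B$ be a quadratic field of discriminant $-D$, with ring of
integers $\frako_K$ and quadratic character $\eta$.  Since $\frako_K$ lies in
some maximal order, there is $\xi \in \hat B^\times$ with
$\hat \frako_K \subset \xi \hat \calO \xi^{-1}$.  Then $F(t) = \phi_f(t \xi)$
is a function on
$\Cl(K) = K^\times \bs \hat K^\times / \hat \frako_K^\times$.
Waldspurger's theorem \cite{wald} implies that, for a character $\chi$ of
$\Cl(K)$,
\begin{equation} \label{eq:wald}
 \sum_{t \in \Cl(K)} F(t) \chi(t)^{-1} \ne 0 \implies
 L(\tfrac 12, f_K \otimes \chi) \ne 0.
\end{equation}
Here $f_K$ is the base change of $f$ to $K$, and $\frac 12$ is the central
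point.

\begin{thm}[cf.\ {\cite[Theorems 1.5 and 1.6]{MW}}]
Suppose $\phi_f$ is zero-free.  Then $L(\frac 12, f_K \otimes \chi) \ne 0$ for
some character $\chi$ of $\Cl(K)$.  One may take $\chi = 1$ if $\Cl(K)$ is
trivial, or if $\Cl(K)$ has exponent $2$ and every $p | D$ satisfies $p | N$
and $a_p(f) = 1$.
\end{thm}

\begin{proof}
The nonzero function $F$ has a nonzero Fourier coefficient, so
\eqref{eq:wald} gives the first claim.  For the second, it suffices to show
that $F$ is constant.  If $\Cl(K)$ has exponent 2, then by genus theory it is
generated by uniformizers $\pi_p$ of $K_p$ for $p | D$.  Each
$\xi^{-1} \pi_p \xi$ is a uniformizer of $B_p$, so
$F(t \pi_p) = a_p(f) F(t) = F(t)$.
\end{proof}

\begin{rem}
The sign condition appears in \cite[Theorem 6.10]{MW} but not in its summary,
\cite[Theorem 1.6]{MW}.  It cannot be dropped.  For $N = 78$ we have $h = 2$,
so the unique $\phi_f$ is zero-free, and $a_2(f) = a_3(f) = -1$.  The field
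$\Q(\sqrt{-13})$ has class number 2 and embeds in $B$.  The local root numbers
of $f \otimes \eta$ at $\infty, 2, 3, 13$ are $-1, -1, -1, +1$, so
$L(\frac 12, f_K) = 0$.
\end{rem}


\end{document}
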